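# Fast spin reversal in lattices of spinor atoms without compensation of quadratic Zeeman effect

Claude

*Autonomous unpublished manuscript*

## Abstract

A lattice of spin-$S$ atoms coupled to a resonant electric circuit is studied in the regime where the static quadratic Zeeman shift $Q$ resolves the Zeeman line into $2S$ components. Known methods of fast spin reversal counteract this shift by a control of at least the same size. It is proved that a periodic modulation, whose amplitude is an arbitrarily small fixed fraction of $|Q|$, is sufficient. The single-atom density matrix and the circuit dynamics are retained in full. For a small initial tilt $\varepsilon$, the spins can be permanently reversed, to any prescribed accuracy, in the time $\lambda^{-1}\ln(1/\varepsilon)+O(1)$, uniformly in large $Q$. Here $\lambda$ is the growth rate in the absence of quadratic Zeeman effect. No longitudinal or quadratic Zeeman control, including exact compensation, improves the leading term. For spin one and a circuit tuned to the Zeeman frequency, the time-optimal modulation at large $Q$ is found explicitly.

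## 1 Introduction

Inverted spins placed in the coil of a resonant circuit reverse under the field that they themselves induce [1,2]. For spinor atoms, this process is hindered by quadratic Zeeman effect. Yukalov and Yukalova [3] found that a large static quadratic shift delays the reversal, and that fast reversal returns when the shift is compensated by the alternating-current quadratic Zeeman effect (see also [4]). By the estimates of Ref. [3], however, the alternating-current shift is too small for this purpose in strong magnetic fields.

Later proposals employ a longitudinal field. Triggering resonance [5] starts the motion but leaves a slow tail. Dynamic resonance tuning [6,7] varies the field so as to follow the polarization. These controls are also at least as large as the shift they counteract. Moreover, Refs. [3–7] rely on the single-site decoupling

$$
\langle S^\alpha S^\beta+S^\beta S^\alpha\rangle=\left(2-\frac1S\right)\langle S^\alpha\rangle\langle S^\beta\rangle ,\tag{1}
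$$

which replaces the $2S$ transition frequencies of an atom by a single moving frequency.

We use modulation sidebands instead of compensation. Several ingredients of this approach are known. Modulating the quadratic Zeeman energy restores collisional spin mixing in a spin-1 condensate, with a Bessel-function coupling [8]. A longitudinal drive produces maser sidebands for two-level spins [9]. External pulses with one tone per transition rotate an anharmonic multilevel system as a rigid spin [10,11]. In our problem the rotating field is generated by the atoms in a single resonator, and it has to complete the reversal without stopping in a dark state, as multilevel superradiance can do [12].

The present work goes beyond Refs. [3–7] in the following respects.

1. Neither decoupling (1) nor an iterative solution for the feedback field is used.
2. The control amplitude needed for fast reversal is reduced from $|Q|$ to $\kappa|Q|$, with any fixed $\kappa>0$, for every spin $S\ge1$.
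3. The resulting reversal time matches a lower bound valid for controls of unlimited strength, up to an additive term independent of $Q$ and of the initial tilt.
4. Amplitudes $o(|Q|)$ are proved to be insufficient. Dynamic resonance tuning is also proved to fail when the lines are resolved.
5. For $S=1$, in the setting of Ref. [3], the optimal waveform is obtained.

## 2 Hamiltonian and feedback field

We start from the spin Hamiltonian derived in Ref. [3], with $\hbar=1$ and $S\ge1$. As there, different sites are treated in the mean-field approximation, the mean dipolar field vanishes, and dipolar interactions give a transverse attenuation $\gamma_2$. Longitudinal relaxation is neglected. Each site has the Hamiltonian

$$
h=[\omega_0+b(t)]S^z+[Q+q(t)](S^z)^2-\mu_FHS^x .\tag{2}
$$

Here $\omega_0$ is the Zeeman frequency and $Q$ is the static quadratic shift. The controls are the longitudinal field $b(t)$ and the alternating-current quadratic shift $q(t)$. They are measurable and locally bounded.

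The feedback field obeys the Kirchhoff equation

$$
\dot H+2\gamma H+\omega^2\int_0^tH\,dt'=-\frac{4\gamma_0}{\mu_FS}\,\frac{d}{dt}\langle S^x\rangle ,\tag{3}
$$

where $\omega$ and $\gamma>0$ are the circuit frequency and attenuation, and $\gamma_0$ is the coupling rate of Ref. [3].

We take $\omega\simeq\omega_0$ to be the largest frequency and use the rotating-wave approximation. The parts of the quadratic Zeeman energy containing $H$, of relative order $Q/\omega_0$, are dropped with the same accuracy. Put

$$
-\mu_FH=-iEe^{-i\omega t}+{\rm c.c.},\qquad G\equiv\gamma_0\omega,\qquad\Delta\equiv\omega_0-\omega .
$$

In the rotating frame, the last term of (2) becomes $\frac i2(E^*S^--ES^+)$, and (3) becomes $\dot E+\gamma E=G\langle S^-\rangle/S$.

## 3 Spin equations of motion

The transition $m\to m-1$, with $m=1-S,\dots,S$, has the detuning and phase factor

$$
\nu_m=\Delta+b+(2m-1)(Q+q),\qquad f_m(t)=\exp\left(-i\int_0^t\nu_m\,dt'\right).\tag{4}
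$$

In the interaction picture with respect to the diagonal terms, $S^-$ turns into

$$
K=\sum_md_mf_m|m-1\rangle\langle m|,\qquad d_m=\sqrt{(S+m)(S-m+1)} .
$$

The single-site density matrix and the field then satisfy

$$
\dot\rho=\tfrac12[E^*K-EK^\dagger,\rho]-\gamma_2[S^z,[S^z,\rho]],\qquad
\dot E=-\gamma E+Gu,\tag{5}
$$

where $u\equiv{\rm Tr}(\rho K)/S$. Equations (5) define the model, and no further approximation is made. They are invariant under the rotation $E\to e^{i\chi}E$, $\rho\to e^{i\chi S^z}\rho e^{-i\chi S^z}$.

Introduce the populations $p_m=\rho_{mm}$, their sums $P_m=\sum_{k\ge m}p_k$, and the polarization $s={\rm Tr}(\rho S^z)/S\equiv\cos\theta$, with $0\le\theta\le\pi$. From (5),

$$
\dot P_m=-d_m{\rm Re}(E^*f_m\rho_{m,m-1}),\qquad\dot s=-{\rm Re}(E^*u).\tag{6}
$$

Positivity gives $|\rho_{jk}|^2\le p_jp_k$. The sum $\sum_md_m\sqrt{p_mp_{m-1}}$ equals $\langle S^x\rangle$ in the pure state with amplitudes $\sqrt{p_m}$, and $\langle S^x\rangle^2+\langle S^z\rangle^2\le S^2$. Hence

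$$
|u|\le\sin\theta,\qquad|\dot\theta|\le|E| .\tag{7}
$$

Also $1-p_{\pm S}\le S(1\mp s)$, so that every off-diagonal element of $\rho$ is $O(\sin\theta)$.

Finally, Eqs. (5) and (6) give the balance law

$$
M\equiv s+\frac{|E|^2}{2G},\qquad\dot M=-\frac\gamma G|E|^2 .\tag{8}
$$

Thus $E$, $\dot E$, $\dot\rho$ and $\int_0^\infty|E|^2dt$ are bounded independently of $Q$ and of the controls. Once $M\le-1+\delta$, the polarization stays below $-1+\delta$ forever.

The fluctuations that trigger the motion are represented by a small tilt. Unless stated otherwise, the initial spin state is $e^{-i\varepsilon S^y}|S\rangle$ and $E(0)=0$. The reversal time is

$$
T_\delta\equiv\inf\{t:\ 1+s(t')\le\delta\ \text{ for all }t'\ge t\}.
$$

Throughout, $\varepsilon$ and $\gamma_2$ are small. The letters $c$ and $C$ denote positive constants depending on $S$, $G$, $\gamma$ and, where indicated, on other parameters. They never depend on $Q$, $\varepsilon$, $\gamma_2$ or $\delta$.

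## 4 Limits on reversal time

Consider first the beginning of the process. Define

$$
v\equiv\sqrt{2/S}\,\rho_{S,S-1},\qquad X\equiv(E,v)^T,\qquad a\equiv\theta+|E| ,
$$

so that $|v|\le\theta$. Equation (5) gives

$$
\dot v=f_S^*E(p_S-p_{S-1})-\gamma_2v-\frac{d_{S-1}}{\sqrt{2S}}E^*f_{S-1}\rho_{S,S-2}.
$$

We have $1-p_S=O(\theta^2)$, $\rho_{S,S-2}=O(\theta)$, and $\rho_{m,m-1}=O(\theta^2)$ for $m<S$. Therefore

$$
\dot X=A(t)X+O(a^2),\qquad A=\begin{pmatrix}-\gamma&Gf_S\\ f_S^*&-\gamma_2\end{pmatrix}.\tag{9}
$$

Let $\Phi(t,t')$ be the propagator of $A$, and use the norm $|X|=|E|+|v|$.

**Lemma.** *Suppose that $\|\Phi(t,t')\|\le C_0e^{\mu(t-t')}$ for $t\ge t'$, with $\mu>0$, and that $a(0)\le a_0$. As long as $a_0e^{\mu t}\le c$,*

$$
a(t)\le Ca_0e^{\mu t},\qquad|X(t)-\Phi(t,0)X(0)|\le Ca_0^2e^{2\mu t}.\tag{10}
$$

*The constants depend also on $C_0$ and on a lower bound for $\mu$.*

*Proof.* Put $D=2[1+(C_0+1)(1+1/\mu)]$. While $a\le Da_0e^{\mu t}$, variation of constants in (9) gives the second inequality in (10). For small $c$, it implies $|E|\le(C_0+1)a_0e^{\mu t}$. Integrating (7), we obtain $a\le\frac12Da_0e^{\mu t}$. By continuity, the assumed bound persists. ∎

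The growth rate of a resonant line is the positive root $\lambda$ of

$$
(\lambda+\gamma)(\lambda+\gamma_2)=G .\tag{11}
$$

**Theorem 1.** *Let $\delta\le1/(4S)$.*

*(i) For all $Q$, $\Delta$, $b(t)$ and $q(t)$,*

$$
T_\delta\ge\lambda^{-1}\ln(1/\varepsilon)-C .\tag{12}
$$

*(ii) If $|b|,|q|\le\kappa|Q|$ and $|Q|\ge C$, then, for any $\Delta$ and with constants independent of $\kappa$,*

$$
T_\delta\ge c\min\{\kappa^{-2},|Q|\}.\tag{13}
$$

*(iii) Let $\Delta=q=0$ and $b=-(2S-1)Qr(t)$, where $r\in C^1$ is independent of $Q$. Suppose that $r$ takes each value $(2m-1)/(2S-1)$ only finitely often in bounded intervals. Then $s(t)-s(0)\to0$ as $|Q|\to\infty$, uniformly on bounded intervals.*

*Proof.* (i) Since $|f_S|=1$, Eq. (11) shows that $|E|+(\lambda+\gamma)|v|$ grows at a rate at most $\lambda$ under the linear part of (9). The Lemma applies with $\mu=\lambda$ and gives $s>0$ while $\varepsilon e^{\lambda t}\le c$.

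(ii) Suppose that, on an interval of length $T$, we can write $f_m=g_m+\dot L_m$ with $|g_m|\le g$ and $|L_m|\le l$. In (6), apply the Schwarz inequality to the first term and integrate the second by parts. The change of $P_m$ over the interval obeys

$$
|P_m^{\rm final}-P_m^{\rm initial}|\le C\left[g\sqrt T+l(1+T)\right].\tag{14}
$$

For $m=S$ or for $m=1-S$, the static detuning $\bar\nu=\Delta+(2m-1)Q$ has modulus at least $(2S-1)|Q|$. For that line, take $L_m=if_m/\bar\nu$. Then $g_m=f_m(1-\nu_m/\bar\nu)$, so that $g\le2\kappa$ and $l\le1/|Q|$. A reversal requires $P_m$ to fall from above $3/4$ to at most $1/4$. Hence (14) gives (13).

(iii) Remove arbitrarily short neighborhoods of the times when some $\nu_m$ vanishes. Since $\dot s$ is bounded, these contribute arbitrarily little. On the remaining intervals take $L_m=if_m/\nu_m$ and $g_m=if_m\dot\nu_m/\nu_m^2$. Both are $O(1/|Q|)$. Now apply (14) to every line and use $S(1+s)=\sum_mP_m$. ∎

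Part (ii) includes static partial compensation. In that case $\kappa=0$ and $Q$ stands for the uncompensated remainder, so the reversal time grows at least linearly with this remainder.

Part (iii) describes dynamic resonance tuning [6], where $r$ is the polarization calculated without the quadratic shift. Decoupling (1) predicts that this field maintains the resonance, whereas the $2S$ actual lines are resonant only at isolated times. The statement concerns fixed $S$, and does not address the classical limit of large spins.

## 5 Averaging of modulated equations

We call a modulation *balanced* if all $f_m$ have a common period $\tau$ and the same mean value $\eta>0$. The mean of $K$ is then $\eta S^-$, so the averaged dynamics consists of rigid rotations. The averaging [13] has to be justified over a delay time that diverges as the tilt vanishes, and for all later times.

Let $\lambda_\eta>0$ solve $\lambda_\eta^2+\gamma\lambda_\eta=\eta^2G$. Let $\Theta$ be the damped-pendulum solution, familiar from superradiance theory [2],

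$$
\ddot\Theta+\gamma\dot\Theta=\eta^2G\sin\Theta,\qquad\Theta\simeq e^{\lambda_\eta t}\quad(t\to-\infty).\tag{15}
$$

Its energy decreases, so that $\Theta\to\pi$ and $\dot\Theta\to0$ as $t\to\infty$. Define

$$
z\equiv\frac{\eta E+(\lambda_\eta+\gamma)v}{2\lambda_\eta+\gamma},\qquad\zeta\equiv\tau+\gamma_2 .
$$

In the next theorem the initial state may be any state, pure or mixed, for which

$$
|z(0)|=\sigma>0,\qquad a(0)\le B\sigma ,\tag{16}
$$

with a fixed $B$. The tilted state satisfies (16), with $\sigma$ of order $\varepsilon$.

**Theorem 2.** *Fix $\eta$ and $B$, on which the constants may depend. For a balanced modulation with small $\zeta$, there is a rate $\mu=\lambda_\eta+O(\zeta)$ such that, with $t_d\equiv\mu^{-1}\ln(1/\sigma)$,*

$$
\sup_{t\ge0}|s(t)-\cos\Theta(t-t_d)|\to0\qquad(\sigma,\zeta\to0).\tag{17}
$$

*No relation between $\sigma$ and $\zeta$ is required. When both are small,*

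$$
1+s(t)\le C\left[e^{-c(t-t_d)}+\sigma^2+\zeta\right]\qquad(t\ge t_d).\tag{18}
$$

*Proof. Delay stage.* Over one period, $\Phi(\tau,0)=1+\tau\bar A+O(\tau\zeta)$, where

$$
\bar A=\begin{pmatrix}-\gamma&\eta G\\ \eta&0\end{pmatrix}.
$$

Taking the logarithm gives $\Phi(t,0)=\Pi(t)e^{\Lambda t}$, with $\Lambda=\bar A+O(\zeta)$ and a periodic matrix $\Pi=1+O(\tau)$.

The eigenvalues of $\bar A$ are $\lambda_\eta$ and $-\gamma-\lambda_\eta$. The component of $X$ along the growing eigenvector $e_+=(\lambda_\eta/\eta,1)^T$ is $z$. Denote the growing eigenvalue of $\Lambda$ by $\mu+i\varpi$, so that $\varpi=O(\zeta)$.

The Lemma applies. Put $t'=t-t_d$ and remove a constant phase by a rotation about the $z$ axis. For $-t_d\le t'\le-t_1$, with a fixed large $t_1$, we get

$$
a\le Ce^{\mu t'},\qquad X=e^{(\mu+i\varpi)t'}[e_++O(\zeta)]+O(\sigma)+O(e^{2\mu t'}).\tag{19}
$$

*Pulse.* Take any sequence of modulations and initial states with $\sigma,\zeta\to0$. The solutions, as functions of $t'$, are uniformly bounded and uniformly Lipschitz. A subsequence therefore converges locally uniformly on the real line. Since

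$$
f_m=\eta+\dot L_m,\qquad|L_m|\le2\tau ,\tag{20}
$$

the limit solves the integrated form of (5) with $K=\eta S^-$ and $\gamma_2=0$. For $w\equiv{\rm Tr}(\rho S^-)/S$, these equations close exactly:

$$
\dot w=\eta Es,\qquad\dot s=-\eta\,{\rm Re}(E^*w),\qquad\dot E=-\gamma E+\eta Gw .\tag{21}
$$

By (19), the limit tends to $E=w=0$, $s=1$ as $t'\to-\infty$. The conserved quantity $|w|^2+s^2$ thus equals one. With this constraint, the equilibrium is hyperbolic and has a two-dimensional unstable manifold. Apart from the equilibrium, the manifold consists of the rotations and time shifts of

$$
w=\sin\Theta,\qquad s=\cos\Theta,\qquad E=\dot\Theta/\eta .
$$

Since $w=v+O(\theta^2)$, the asymptotic form (19) selects this solution itself, with no rotation or shift.

The limit is the same for all subsequences, which proves (17) for bounded $t'$. For large negative $t'$, use (19). For $t'\ge T$, use $0\le1+s\le1+M(t_d+T)$. The limit of the right-hand side tends to zero as $T\to\infty$. This proves (17).

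*Residual polarization.* Put $\beta\equiv|E|+\sin\theta$. The quantities $\dot\rho$, $\dot E$ and the off-diagonal elements of $\rho$ are $O(\beta)$.

After substituting (20) into (5), each oscillating term is $\dot L_m$ or $\dot L_m^*$ times a polynomial in $\rho$, $E$, $E^*$. Every such polynomial contains a factor $E$, $E^*$ or $\rho_{m,m-1}$, so it and its time derivative are $O(\beta)$. Subtract from $\rho$ and $E$ the same terms with $L_m$ in place of $\dot L_m$. This gives variables $\hat w,\hat s,\hat E$ that differ from $w,s,E$ by $O(\tau\beta)$ and satisfy (21) with errors $O(\zeta\beta)$. Differentiating $|\hat w|^2+\hat s^2$ yields

$$
1-|w|^2-s^2\le C\left(\sigma^2+\zeta+\zeta\int_0^t\beta\,dt'\right).\tag{22}
$$

By the preceding step and (8), there is a fixed $T$ such that $1+M$ is below any chosen small constant for $t\ge t_2\equiv t_d+T$. By (19), $\int_0^{t_2}\beta\,dt\le C$.

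For $t\ge t_2$, the pair $(\hat E,\hat w)$ satisfies a linear system with forcing $O(\zeta)$. Its matrix stays close to the stable matrix

$$
\begin{pmatrix}-\gamma&\eta G\\-\eta&0\end{pmatrix}.
$$

A quadratic Lyapunov function of this matrix gives $|E|+|w|\le C[e^{-c(t-t_2)}+\zeta]$. Together with (22), and with $\zeta_1\equiv\sigma^2+\zeta$, this implies

$$
\beta^2\le C\left[e^{-2c(t-t_2)}+\zeta_1+\zeta\int_{t_2}^t\beta\,dt'\right].\tag{23}
$$

Consider $t_2\le t\le t_3\equiv t_2+c^{-1}\ln(1/\zeta_1)$. Inserting $\beta\le C$ into (23) gives

$$
\beta\le C\left[e^{-c(t-t_2)}+\sqrt{\zeta_1\ln(1/\zeta_1)}\right],
$$

whence $\int_{t_2}^{t_3}\beta\,dt\le C$. Inserting this back into (23), we find $\beta^2\le C[e^{-2c(t-t_2)}+\zeta_1]$.

For $s\le0$ we have $1+M\le C\beta^2$. This proves (18) up to $t_3$, the interval $[t_d,t_2]$ being covered by enlarging $C$. The monotonicity of $M$ extends the bound to all later times. ∎

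## 6 Analysis of spin reversal

### 6.1 Circuit tuned to the Zeeman frequency

Let $\Delta=b=0$, as in Ref. [3], and let $S$ be an integer. Then $f_m=e^{-i(2m-1)\phi}$, where $\dot\phi=Q+q$ and $\phi(0)=0$. Choose $q(t)$ so that

$$
\dot\phi=\frac{Q}{1+2\eta\sum_{j=1}^S\cos[(2j-1)\phi]},\qquad\eta=\frac{\kappa}{2S(1+\kappa)} .\tag{24}
$$

The denominator differs from one by at most $\kappa/(1+\kappa)$, so that $|q|\le\kappa|Q|$. Changing the integration variable from $t$ to $\phi$ shows that $\tau=2\pi/|Q|$ and that each $f_m$ has the mean $\eta$.

The modulation is therefore balanced. By Theorem 2, an arbitrarily small fraction $\kappa$ of the compensating shift reverses the spins in a single pulse at large $|Q|$. The residual is $O(\varepsilon^2+|Q|^{-1}+\gamma_2)$, and no synchronization with the pulse is needed.

### 6.2 Reversal at the maximal rate

The rate $\lambda_\eta$ in the above scheme is reduced by the factor $\eta$ in the coupling. This loss can be avoided during the delay stage, which involves only the uppermost transition. Tuning that transition into resonance is the idea of triggering resonance [5]. Here it is achieved by the fixed choice of the circuit frequency,

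$$
\Delta=-(2S-1)Q .\tag{25}
$$

**Theorem 3.** *Fix $S\ge1$ and $\kappa>0$, on which the constants may depend, and assume (25). Let*

$$
\delta\le\frac1{4S},\qquad\varepsilon\le c\sqrt\delta,\qquad|Q|^{-1}+\gamma_2\le c\,\delta .
$$

*There is a prescribed control with $|b(t)|\le\kappa|Q|$ and $q=0$ for which*

$$
\lambda^{-1}\ln(1/\varepsilon)-C\le T_\delta\le\lambda^{-1}\ln(1/\varepsilon)+C\ln(1/\delta).\tag{26}
$$

*For integer $S$, the same is achieved with $b=0$ and $|q(t)|\le\kappa|Q|$.*

*Proof.* Denote the control by $y$. Put $k_m=1$ if $y=b$, and $k_m=2m-1$ if $y=q$. In both cases $k_m$ is a nonzero integer, and

$$
\nu_m=-2(S-m)Q+k_my .
$$

We first construct a balanced modulation. Take an integer $n\ge\max\{2,2/\kappa\}$. The numbers $n_m=2n(S-m)+k_m$ are distinct positive integers. With $x=Qt/n$, set

$$
y=\frac Qn\left[\frac{dF}{dx}-1\right],\qquad F(x)=\sum_m\left(\xi_me^{in_mx}+{\rm c.c.}\right).\tag{27}
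$$

Then

$$
f_m=\exp\{in_mx-ik_m[F(x)-F(0)]\}.
$$

These functions have the period $\tau=2\pi n/|Q|$. Their means are smooth functions of $\xi\in\mathbb C^{2S}$, independent of $Q$, and equal to

$$
-ik_m\xi_m^*+O(|\xi|^2).
$$

The differential at $\xi=0$ is an invertible real-linear map. By the inverse function theorem, for every small $\eta>0$ there is $\xi=O(\eta)$ making all the means exactly $\eta$. Fix $\eta$ so small that $|dF/dx|\le1$. Then $|y|\le\kappa|Q|$.

The protocol has two stages. Keep $y=0$ until the time $t_*$ defined by $\varepsilon e^{\lambda t_*}=c_1\sqrt\delta$, with a small constant $c_1$. Then apply (27), counting time from $t_*$.

During the first stage $f_S=1$. The matrix $A$ is constant, with positive off-diagonal elements and leading eigenvalue $\lambda$. Since $E(0)=0$ and $v(0)=\varepsilon+O(\varepsilon^3)$, the linear solution has $E\ge0$ and $v\ge c\varepsilon e^{\lambda t}$. By the Lemma, condition (16) holds at $t_*$, with $\sigma$ of order $c_1\sqrt\delta$ and with $B$ independent of $c_1$.

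Restarting the interaction picture at $t_*$ changes $\rho$ by a diagonal unitary transformation. It leaves $E$, $v$ and $s$ unchanged, because $f_S=1$. Theorem 2 therefore applies to the second stage, with $t_d=O(\ln(1/\delta))$.

For small $c_1$ and $c$, the last two terms in (18) contribute at most $\delta/2$. The first term falls below $\delta/2$ after a further time $O(\ln(1/\delta))$. This proves the upper bound in (26). The lower bound is (12). ∎

The tilt need not be known precisely. If it is smaller than the assumed value by a factor $k$, the same proof applies to the same control, and the upper bound increases by $\mu^{-1}\ln k+O(1)$.

Theorems 1 and 3 together determine the scale of the required control. At fixed small $\varepsilon$ and $\delta$, and sufficiently weak dephasing, every fixed $\kappa>0$ permits a reversal time that stays bounded as $|Q|\to\infty$. An amplitude $o(|Q|)$ does not.

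### 6.3 Optimal modulation for spin one

The atoms discussed in Ref. [3] have $S=1$. For this case, with $\Delta=b=0$, the optimization can be completed beyond the logarithmic term. For $0<\kappa<1$, define $\alpha\in(0,\pi/2)$ and $\eta_*$ by

$$
\tan\alpha-\alpha=\frac{\pi(1-\kappa)}{2\kappa},\qquad\eta_*=\cos\alpha .\tag{28}
$$

**Theorem 4.** *Let $S=1$, $\Delta=b=\gamma_2=0$, and fix $\varepsilon<\theta_1<\pi$. Minimize the time at which $s$ first reaches $\cos\theta_1$ over all controls with $|q|\le\kappa|Q|$. As $|Q|\to\infty$, the infimum tends to the time $T_*$ at which the solution of*

$$
\ddot\theta+\gamma\dot\theta=\eta_*^2G\sin\theta,\qquad\theta(0)=\varepsilon,\quad\dot\theta(0)=0\tag{29}
$$

*first reaches $\theta_1$. The limit is attained by the balanced square wave*

$$
q=\begin{cases}-\kappa Q,&\cos\phi>\cos\alpha,\\+\kappa Q,&\text{otherwise.}\end{cases}\tag{30}
$$

*Proof.* The two phase factors are $e^{\pm i\phi}$. During one turn of $\phi$, the time element is $dt=W\,|d\phi|/|Q|$, where $W$ lies between $W_-=1/(1+\kappa)$ and $W_+=1/(1-\kappa)$. For any $\phi_0$, the integral below is largest when $W=W_+$ where the bracket is positive and $W=W_-$ elsewhere. Hence

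$$
\int_0^{2\pi}[\cos(\phi-\phi_0)-\cos\alpha]\,W\,d\phi\le2(W_+-W_-)(\sin\alpha-\alpha\cos\alpha)-2\pi W_-\cos\alpha .
$$

The right-hand side vanishes by (28). Thus the time mean of $e^{\pm i\phi}$ over any turn has modulus at most $\eta_*$.

For (30), equality holds with $\phi_0=0$, and both means equal $\eta_*$. As in Sec. 5, the solutions then converge on bounded intervals to those of (21), which for the tilted state reduce to (29). On the first swing, $\dot\theta>0$ for $\varepsilon<\theta<\pi$, since a zero of $\dot\theta$ there would have $\ddot\theta>0$. The crossing of $\theta_1$ is transversal, and its time converges to $T_*$.

Conversely, take any sequence of controls with $|Q|\to\infty$ and bounded crossing times. Along a subsequence, the $f_m$ converge weakly and the solutions converge uniformly on bounded intervals. The duration of a turn tends to zero, so the limits of $f_m$ have modulus at most $\eta_*$ almost everywhere. The limiting solution satisfies (8) and, in place of (7), $|\dot\theta|\le\eta_*|E|$. Since $s\le M\le\cos\varepsilon$, it also satisfies $\theta\ge\varepsilon$.

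Let $R(\theta)$ be the value of $\dot\theta/\eta_*$ on the first swing of (29). The function $M_*(\theta)=\cos\theta+R^2/(2G)$ obeys $dM_*/d\theta=-\gamma R/(\eta_*G)$. For the limiting solution, up to its first crossing of $\theta_1$, put

$$
Z\equiv M-M_*(\theta)=\frac{|E|^2-R^2}{2G}.
$$

Then $Z(0)=0$ and

$$
\dot Z\le\frac\gamma G|E|\,(R-|E|).
$$

Thus $\dot Z\le0$ whenever $Z>0$, and consequently $Z\le0$. It follows that $\dot\theta\le\eta_*R(\theta)$. The passage from $\varepsilon$ to $\theta_1$ therefore takes at least $\int_\varepsilon^{\theta_1}d\theta/(\eta_*R)=T_*$. ∎

Since (30) is balanced, Theorem 2 shows that the reversal it produces is permanent. Equation (28) gives $\eta_*\simeq2\kappa/\pi$ for small $\kappa$, and $\eta_*\approx0.34$ for $\kappa=1/2$. The harmonic modulation $q=-\kappa Q\cos Qt$ is also balanced, but gives the smaller value $J_1(\kappa)$, which is about $0.24$ for $\kappa=1/2$. As $\kappa\to1$, we have $\eta_*\to1$. The compensation of Ref. [3] is thus the end point of the optimal family.

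### 6.4 Typical parameters

The estimates of Ref. [3] for alkali atoms give $|Q|\sim10^3\,(B_0/{\rm G})^2\ {\rm s}^{-1}$ and $|q|\lesssim10^5\ {\rm s}^{-1}$. Compensation therefore ceases to be available at $B_0\sim10$ G. With $\kappa=0.1$, the same amplitude serves $|Q|\sim10^6\ {\rm s}^{-1}$, with $\eta_*\approx0.064$ and $|Q|/\omega_0$ still below $10^{-2}$.

The constants in the theorems have not been evaluated, so these numbers do not establish the feasibility of a particular experiment. As a rough guide, $\gamma_2$, the second-order shifts $G/|Q|$, and the error in the assumed value of $Q$ should all be small compared with $\lambda_\eta$.

## 7 Conclusion

Fast spin reversal in a lattice of spinor atoms does not require the quadratic Zeeman effect to be compensated. It is enough to give all $2S$ transitions equal sidebands at the circuit frequency. A modulation of arbitrarily small relative amplitude does this. Preceded by a stage of resonant growth, it attains the smallest possible leading term of the reversal time. For spin one and a circuit tuned to the Zeeman frequency, the optimal waveform at large $Q$ is the square wave (30).

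The results are proved for Eqs. (5), which assume the intersite mean-field and rotating-wave approximations and represent the initial fluctuations by a small seed. They concern resolved lines and weak dephasing. The regime $|Q|\sim\omega_0$ and persistent dipolar noise are not covered.

The origin of the term $Q(S^z)^2$ plays no role in the proofs. The longitudinal version of the method therefore applies equally to other systems described by Eqs. (5), such as quadrupolar nuclei or molecules with uniaxial anisotropy.
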